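\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\A{\mathrm{A}} \newcommand\AGL{\mathrm{AGL}} \newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}} \newcommand\Cen{\mathbf{C}} \newcommand\D{\mathrm{D}}
\newcommand\Dih{\mathrm{Dih}} \newcommand\Fit{\mathbf{F}} \newcommand\GL{\mathrm{GL}}
\newcommand\Nor{\mathbf{N}} \newcommand\OO{\mathbf{O}} \newcommand\PSL{\mathrm{PSL}}
\newcommand\PSU{\mathrm{PSU}} \newcommand\Q{\mathrm{Q}} \newcommand\SL{\mathrm{SL}}
\newcommand\Sy{\mathrm{S}} \newcommand\Sz{\mathrm{Sz}} \newcommand\Z{\mathbf{Z}}
\newcommand\ZZ{\mathrm{C}} \newcommand\FF{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Detecting graphical regular representations]{Detecting graphical regular representations of finite groups}
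\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is GRR-detecting if every Cayley graph $\Cay(G,S)$ with $\Aut(G,S)=1$ has full automorphism group $G$. Fang, Li, Wang and Xu asked which groups have this property. We answer their question for all groups whose order is neither a power of $2$ nor of the form $p^aq$ with $p$ and $q$ distinct primes. For odd $p$, a $p$-group fails to be GRR-detecting exactly when it is a proper self-normalizing Sylow subgroup of a solvable group with no nontrivial normal $p'$-subgroup. For the other orders we list the GRR-detecting groups.
\end{abstract}

\maketitle

\section{Introduction}

All groups and graphs below are finite. For a group $G$ and $S\subseteq G\setminus\{1\}$, the \emph{Cayley digraph} $\Cay(G,S)$ has vertex set $G$ and an arc from $x$ to $y$ whenever $yx^{-1}\in S$. It is a \emph{Cayley graph} if $S=S^{-1}$. We identify $G$ with its right regular representation. By Godsil~\cite{Godsil1981}, the normalizer of $G$ in $\Aut(\Cay(G,S))$ is $G\rtimes\Aut(G,S)$, where $\Aut(G,S)$ is the stabilizer of $S$ in $\Aut(G)$. If $\Aut(\Cay(G,S))=G$, then $\Cay(G,S)$ is a \emph{digraphical regular representation} (\emph{DRR}), or a \emph{graphical regular representation} (\emph{GRR}) when it is a graph.

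Thus every GRR satisfies $\Aut(G,S)=1$. Following Morris, Morris and Verret~\cite{MMV2022}, we call $G$ \emph{GRR-detecting} if, conversely, every Cayley graph of $G$ with $\Aut(G,S)=1$ is a GRR. \emph{DRR-detecting} groups are defined in the same way with digraphs. For such groups the automorphism group of the graph need not be computed in order to recognize a regular representation. Fang, Li, Wang and Xu posed the following problem in 2002; see also~\cite{CXZ2018,Xia2021}.

\begin{problem}\label{prob}
\emph{(\cite[Problem~A]{FLWX2002})} Determine the GRR-detecting groups.
\end{problem}

Chen, Xia and Zhou~\cite{CXZ2018} showed that $\A_{2^m-1}$ is not GRR-detecting for $m\geqslant4$, by constructing nonnormal cubic Cayley graphs with $\Aut(G,S)=1$. Abelian groups of exponent greater than $2$ and generalized dicyclic groups are GRR-detecting for a trivial reason, since $\Aut(G,S)\neq1$ for all $S=S^{-1}$. Apart from results on direct products and some extensions in~\cite{MMV2022}, the closest earlier work is the following. Here $\ZZ_n$ and $\D_n$ are the cyclic and dihedral groups of order $n$.

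\begin{theorem}\label{known}
\emph{(\cite{Godsil1981,MMV2022,MV2025})} Let $p$ be a prime.
\begin{itemize}
\item[(a)] A $p$-group with no quotient $\ZZ_p\wr\ZZ_p$ is DRR-detecting.
\item[(b)] If $p$ is odd, then $\ZZ_p\wr\ZZ_p$ is not GRR-detecting.
\item[(c)] A nonabelian group of squarefree order with at least three prime divisors is GRR-detecting if and only if it is $\D_{30}$, or $\ZZ_q\times\D_6$ or $\ZZ_q\times\D_{10}$ for a prime $q$.
\end{itemize}
\end{theorem}

Our first result turns Godsil's sufficient condition~(a) into an exact criterion for odd $p$.

\begin{theorem}\label{thm1}
Let $p$ be an odd prime and $G$ be a $p$-group. The following are equivalent:
\begin{itemize}
\item[(a)] $G$ is not GRR-detecting;
\item[(b)] $G$ is not DRR-detecting;
\item[(c)] $G$ is a self-normalizing Sylow $p$-subgroup of a solvable group $A\neq G$ with $\OO_{p'}(A)=1$.
\end{itemize}
\end{theorem}

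We say that $G$ has \emph{generic order} if $|G|$ is not of the form $p^a$ or $p^aq$ with $p$ and $q$ primes. For these groups we obtain a complete list.

\begin{theorem}\label{thm2}
A group of generic order is GRR-detecting if and only if it is one of the following:
\begin{itemize}
\item[(a)] an abelian group or a generalized dicyclic group;
\item[(b)] $\ZZ_p\times\D_6$ with $p\geqslant5$ prime, or $\ZZ_p\times\D_{10}$ with $p\neq5$ an odd prime;
\item[(c)] $\D_{30}$ or $\ZZ_3\times\A_4$.
\end{itemize}
\end{theorem}

A graph or its complement is connected. Hence Theorem~\ref{thm2} shows that every nonsolvable group has a connected nonnormal Cayley graph with $\Aut(G,S)=1$. The two theorems do not settle Problem~\ref{prob} for $2$-groups or for groups of order $p^aq$. Both depend on the classification of finite simple groups.

Section~2 gives two general constructions of Cayley graphs. Theorem~\ref{thm1} is proved in Section~3. Sections~4 and~5 treat groups of generic order with trivial and nontrivial center, respectively, and Section~6 completes the proof of Theorem~\ref{thm2}.

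\section{Construction of witnesses}

Adapting a term of~\cite{MMV2022}, a \emph{witness} for $G$ is an inverse-closed set $S\subseteq G\setminus\{1\}$ such that $\Aut(G,S)=1$ and $\Cay(G,S)$ is not a GRR. We write $\Fit(G)$ for the Fitting subgroup, $G^2$ for the subgroup generated by the squares, and $\Dih(B)$ for the extension of an abelian group $B$ by an inverting involution. A group is \emph{generalized dicyclic} if it has an abelian subgroup $B$ of index $2$ that is inverted by an element of order $4$ outside $B$. The map $\iota$ fixing each element of $B$ and inverting every other element is then a nontrivial automorphism. Groups without a GRR will be called \emph{exceptional}.

\begin{theorem}\label{grr}
\leavevmode
\begin{itemize}
\item[(a)] \emph{(\cite{GodsilGRR,Hetzel1976})} The exceptional groups are the abelian groups of exponent greater than $2$, the generalized dicyclic groups, and
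\begin{gather*}
\ZZ_2^2,\ \ZZ_2^3,\ \ZZ_2^4,\ \D_8,\ \ZZ_4\circ\D_8,\ \Q_8\times\ZZ_3,\ \Q_8\times\ZZ_4,\ 3^{1+2}_+,\\
\mathrm{M}_{16}=\langle a,b\mid a^8=b^2=1,\ a^b=a^5\rangle,\ \D_6,\ \D_{10},\ \A_4,\ \Dih(\ZZ_3^2).
\end{gather*}
\item[(b)] \emph{(\cite{Babai1980})} Every group other than $\ZZ_2^2$, $\ZZ_2^3$, $\ZZ_2^4$, $\ZZ_3^2$ and $\Q_8$ has a DRR.
\item[(c)] \emph{(\cite{IW1976,MT2018})} A nonnilpotent generalized dicyclic group of order at least $24$ has a Cayley graph with vertex stabilizer $\langle\iota\rangle$.
\end{itemize}
\end{theorem}

Let $\mathcal{E}=\{\D_6,\D_{10},\A_4,\Dih(\ZZ_3^2)\}$. We use the following consequences of~(a) freely. A nonnilpotent exceptional group $H$ either lies in $\mathcal{E}$ and has trivial center, or is generalized dicyclic. In the latter case $H$ has a characteristic involution, which is a square, and $\Z(H)$ is a $2$-group. In both cases $\Fit(H)$ is abelian. Unless $H\cong\A_4$, it has index $2$ and is inverted by every element outside it. No exceptional group has a noncyclic chief factor of odd order.

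Let $1\neq K\trianglelefteq H<G$. We call $S$ \emph{$(K,H)$-wreathed} if $S\setminus H$ is a union of double cosets $KxK$. The resulting graphs are generalized wreath products. Wreath products and their generalizations were used to produce witnesses in~\cite{MMV2022,MV2025}.

\begin{lemma}\label{wreath}
If $S$ is $(K,H)$-wreathed, then a vertex stabilizer of $\Cay(G,S)$ has a subgroup isomorphic to $K$.
\end{lemma}

\begin{proof}
For $k\in K$, the permutation sending $x\in H$ to $xk$ and fixing all other vertices is an automorphism.
\end{proof}

\begin{lemma}\label{recog}
Let $S$ be $(K,H)$-wreathed, and $J$ be the stabilizer of $1$ in $\Aut(\Cay(H,S\cap H))$. Suppose that $\gcd(|J|,|K|)=1$ and $J$ fixes $K$ pointwise. Suppose also that $|K|\geqslant3$, or that $H$ contains all images of $K$ under $\Aut(G)$. Then each $\alpha\in\Aut(G,S)$ normalizes $H$ and restricts to an element of $J$.
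\end{lemma}

\begin{proof}
Suppose $H^\alpha\neq H$, and put $H_0=H\cap H^\alpha$. Note that $S$ is also $(K^\alpha,H^\alpha)$-wreathed. If $K^\alpha\cap H\neq1$, then $S\cap H$ is $(K^\alpha\cap H,H_0)$-wreathed in $H$, contrary to Lemma~\ref{wreath}. Hence $K^\alpha\cap H=1$ and $|K|\geqslant3$. Using $\alpha^{-1}$ we also get $K\cap H_0=1$.

Take $1\neq k'\in K^\alpha$. If $s,s'\in H\setminus H_0$ lie in the same coset of $K$, then
\[
s\in S\iff sk'\in S\iff s'k'\in S\iff s'\in S.
\]
If $KH_0<H$, this makes $S\cap H$ a $(K,KH_0)$-wreathed set, which is again impossible. So $H=K\rtimes H_0$. For any permutation $\pi$ of $K$, the map $hk\mapsto hk^\pi$ with $h\in H_0$ and $k\in K$ is then an automorphism of $\Cay(H,S\cap H)$. As $|K|\geqslant3$, some such map fixes $1$ without fixing $K$ pointwise, a contradiction.
\end{proof}

Let $K$ be a nontrivial normal subgroup of $G$ and $H\geqslant K$ be a maximal subgroup. If $|K|=2$, assume that $H$ contains all central involutions of $G$. We call such a pair $(K,H)$ \emph{rigid} if no nontrivial automorphism of $G$ is trivial on both $H$ and $G/K$.

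\begin{lemma}\label{rigid}
The pair $(K,H)$ is rigid in each of the following cases:
\begin{itemize}
\item[(a)] $\Z(K)=1$;
\item[(b)] $K$ is central of prime order $p$, and $H$ is not normal of index $p$;
\item[(c)] $K$ is an abelian minimal normal subgroup, and $\Cen_G(K)<L\leqslant H$ for some $L\trianglelefteq G$;
\item[(d)] $K$ is an abelian minimal normal subgroup, $N=\Cen_G(K)$ has prime index, $H\neq N$, and $N/(H\cap N)$ is not a chief factor $G$-isomorphic to $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\alpha\neq1$ is trivial on $H$ and $G/K$. Then $\delta(x)=x^{-1}x^\alpha$ defines a derivation $G\to\Z(K)$ vanishing exactly on $H$. This excludes~(a). In~(b), $\delta$ is a homomorphism. In~(c), its values lie in $\Cen_K(L)=1$. In~(d) we have $G=HN$, so $\delta|_N$ is a nonzero $G$-equivariant homomorphism onto $K$ with kernel $H\cap N$.
\end{proof}

The next lemma builds a witness from a GRR of $H$, and the one after it from a GRR of $G/K$.

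\begin{lemma}\label{sub}
Let $(K,H)$ be rigid, and suppose that $H$ has a GRR. Then $G$ has a witness in each of the following cases:
\begin{itemize}
\item[(a)] $H$ is not normal in $G$;
\item[(b)] $\Z(G)=1$;
\item[(c)] $K$ is abelian, and $x^2\notin\Cen_G(K)$ for some $x\in G\setminus H$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Y\subseteq G\setminus H$, let $S$ be the union of $KY$, $KY^{-1}$ and the connection set of a GRR of $H$. By Lemma~\ref{recog}, each $\alpha\in\Aut(G,S)$ is trivial on $H$. If $\alpha$ fixes a coset $Kx$ outside $H$, then it is trivial on $G/K$, and so $\alpha=1$. We choose $Y$ to force this.

In~(c) take $Y=\{x\}$, and note that $\alpha$ is trivial on $G/\Cen_G(K)$.

In~(a) let $L$ be the core of $H$. If $|G/L|$ is odd, then $G/L=W\rtimes(H/L)$ with $W$ its socle, and $\alpha$ is trivial on $(G/L)/W$. Take $Y=\{x\}$ with $x\notin H$ and $Lx\notin W$. If $|G/L|$ is even, choose $x,y\notin H$ such that $Lx$ is an involution and $Ly$ is not. The first exists as $H/L$ is core-free. The second exists since otherwise every element outside $H/L$ would invert $H/L$. Take $Y=\{x,y\}$. Then $\alpha$ fixes $Lx$, so it is trivial on $G/L$, and hence fixes $Ky$.

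In~(b) we may assume that $H$ is normal. Then $\Cen_G(H)\leqslant H$, as $\Z(G)=1$. Take $Y=\{x\}$ for any $x\notin H$, and suppose $\alpha\neq1$. Then $\alpha$ swaps $Kx$ and $Kx^{-1}$, so $\alpha^2=1$ and $x^\alpha=xc$ for an involution $c\in\Z(H)$. Thus $x^2\in H$, and $(xc)^2=x^2$ gives $c\in\Z(G)$, a contradiction.
\end{proof}

\begin{lemma}\label{quot}
Let $(K,H)$ be rigid with $|K|=p$ prime, and suppose that $G/K$ has a GRR.
\begin{itemize}
\item[(a)] If $p=2$ and no element of $H$ inverts $H\cap G^2$, then $G$ has a witness.
\item[(b)] If $p$ is odd and $G$ has no witness, then $K$ has a complement in $G$, and either $H/K$ is cyclic of order at most $4$ or $H\cong K\times\ZZ_2^j$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\overline S$ be the connection set of a GRR of $G/K$, with preimage $\widetilde S$. Let $Y$ be an inverse-closed subset of $H\setminus K$ meeting each coset of $K$ at most once, with $Y\subseteq\widetilde S$ if $p=2$. The symmetric difference $S=\widetilde S\triangle Y$ is $(K,H)$-wreathed. With $n(x)=|S\cap Kx|$, we have $Kx\in\overline S$ if and only if $n(x)\geqslant p/2$.

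Let $\alpha\in\Aut(G,S)$, and suppose $K^\alpha\neq K$. Take $1\neq k'\in K^\alpha$. If $K\leqslant H^\alpha$, then $n(xk')=n(x)$ for $x\notin H^\alpha$, so $\overline S$ is wreathed, contrary to Lemma~\ref{wreath}. Hence $K\nleqslant H^\alpha$, which forces $p$ to be odd. Similarly $K^\alpha\nleqslant H$. Each coset of $K$ now meets $H^\alpha$ once, so $|n(x)-n(xk')|\leqslant1$ for all $x$. One of $x$ and $xk'$ lies outside $H$, where $n$ takes only the values $0$ and $p$. Therefore the vertices $K$ and $Kk'$ of the GRR have the same neighbors, which is impossible. Thus $\alpha$ normalizes $K$. It follows that $\alpha$ is trivial on $G/K$ and fixes $Y$ pointwise.

Let $K=\langle z\rangle$ have order $2$. Then $x^\alpha=x\varphi(x)$ for a homomorphism $\varphi\colon G\to K$ with $\varphi(K)=1$. We can choose $Y$ to meet every coset $Kh\in\overline S$ with $h\in H$ and $h^2\neq z$. We can do the same for the complementary GRR. Suppose that both choices fail, giving nontrivial homomorphisms $\varphi_1$ and $\varphi_2$. By rigidity neither is trivial on $H$. So $\{h\in H\mid\varphi_1(h)=\varphi_2(h)=z\}$ is a coset of a subgroup containing $H\cap G^2$, and all its elements square to $z$. Any element of this coset inverts $H\cap G^2$. This proves~(a).

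Let $p$ be odd. We can choose $Y$ such that $Y\cup\{1\}$ is a transversal of $K$ in $H$. If $\alpha\neq1$, then $\alpha$ is nontrivial on $K$ by rigidity. Hence $\Cen_G(\alpha)$ is a complement to $K$, and $Y\cup\{1\}=\Cen_H(\alpha)$ is a subgroup. Suppose this happens for every choice of $Y$, and let $1\neq k\in K$. If some $y\in Y$ has order greater than $2$, replace $y^{\pm1}$ by $(ky)^{\pm1}$. The two subgroups then intersect in a subgroup of order $|H/K|-2$, so $H/K$ is cyclic of order at most $4$. If an involution $y\in Y$ inverts $K$, replacing $y$ by $ky$ similarly gives $|H/K|=2$. Otherwise $H\cong K\times\ZZ_2^j$.
\end{proof}

\begin{lemma}\label{burn}
If $X$ has a nonnormal maximal subgroup $Y$ that is an abelian $r$-group, then $X=W\rtimes Y$ for an abelian minimal normal subgroup $W$ of order prime to $r$.
\end{lemma}

\begin{proof}
As $Y$ is self-normalizing, it is a Sylow subgroup, and Burnside's transfer theorem gives a normal complement $W$. Now $Y$ normalizes a Sylow subgroup of $W$ for each prime, and $W$ has no proper nontrivial $Y$-invariant subgroup.
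\end{proof}

\section{Proof of Theorem~\ref{thm1}}

In this section $p$ is odd and $G$ is a $p$-group. Clearly (a) implies~(b). Suppose~(b) holds, and let $A$ be the automorphism group of a Cayley digraph with $\Aut(G,S)=1$ that is not a DRR. Then $G$ is self-normalizing in $A$, and hence is a Sylow subgroup. The vertex stabilizer is a core-free Hall $p'$-subgroup, so $\OO_{p'}(A)=1$. By~\cite[Theorem~1.1]{GMN2004}, a group with a self-normalizing Sylow $p$-subgroup for odd $p$ is solvable, unless $p=3$ and it has a composition factor $\PSL_2(3^f)$ with $f\geqslant3$. Such a factor has no Hall $3'$-subgroup~\cite{Guralnick1983}. So~(c) holds.

For the rest of the section we assume~(c) and construct a witness. The cells in Lemma~\ref{cells} and the sign changes in Lemma~\ref{signs} extend the example for $\ZZ_p\wr\ZZ_p$ in~\cite[Section~3]{MMV2022}.

\subsection{Technical lemmas}

Let $P=\OO_p(A)$, so that $\Cen_A(P)\leqslant P$. A minimal normal subgroup of $A/P$ is an elementary abelian $q$-group with $q\neq p$. Choose a minimal nontrivial $G$-invariant subgroup $PQ/P$ in it, with $Q$ a $q$-group, and replace $A$ by $GQ$. Put $M=[P,Q]$ and $T=\Nor_G(Q)$. The Frattini argument and coprime action give $M=[M,Q]\trianglelefteq A$ and $G=MT$. Moreover,
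\begin{equation}\label{adm}
\text{$Q$ acts faithfully on $M$, centralizes $M\cap T$, and is normalized by $T$.}
\end{equation}
The action of $T$ on $Q$ is irreducible, and $\Cen_Q(T)=1$ since $\Cen_Q(T)$ normalizes $G$.

Let $W$ be a chief factor of $A$ in $M$ on which $Q$ acts nontrivially. Then $M$ centralizes $W$, while $Q$ acts faithfully with $\Cen_W(Q)=0$. Since $T$ fixes no nontrivial character of $Q$, we have $\dim W\geqslant p$. In particular $|W|\geqslant27$.

Fix a chief factor $V=M/M_1$ of $A$. As $M=[M,Q]$, these remarks apply to $V$. Let $V_1,\dots,V_n$ be its homogeneous components under $Q$, which $T$ permutes transitively. Then $V_1$ is a vector space over the field $F$ generated by the image of $Q$. Its stabilizer in $T$ acts semilinearly and fixes a nonzero vector. By irreducibility, $V_1$ may be identified with $F$ in such a way that this stabilizer acts by field automorphisms. Thus the $V_i$ are pairwise nonisomorphic irreducible $Q$-modules.

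Call the sets $tm^Q$, with $t\in T$ and $m\in M$, \emph{cells}. The next two lemmas use no property of $Q\neq1$ other than~\eqref{adm}.

\begin{lemma}\label{cells}
The inverse of a cell is a cell. If $S$ is a union of cells, then $\Cay(G,S)$ has a nontrivial vertex stabilizer.
\end{lemma}

\begin{proof}
By~\eqref{adm}, each $u\in Q$ defines a permutation $tm\mapsto tm^u$ of $G$ fixing $1$. Both statements follow from
\[
(t'm'^u)(tm^u)^{-1}=t't^{-1}\big((m'm^{-1})^{t^{-1}}\big)^{tut^{-1}}.\qedhere
\]
\end{proof}

\begin{construction}\label{con}
Choose a chain
\[
G=G_0>G_1>\dots>G_k=M>G_{k+1}>\dots>G_l=1
\]
having $M_1$ as a term. For $1\leqslant i\leqslant k$ the group $G_i$ is normal in $G$ and has index $p$ in $G_{i-1}$, and for $i>k$ it is $Q$-invariant. Choose $t\in T\setminus G_1$, elements $g_i\in(T\cap G_i)\setminus G_{i+1}$ for $1\leqslant i<k$, and a $Q$-invariant set $Y\subseteq M$ with
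\begin{equation}\label{size}
2\leqslant|Y|<(|M|-|G_{k+1}|)/3.
\end{equation}
Put $X=\{tg_1,\dots,tg_{k-1}\}\cup tY$ and
\[
S=X\cup X^{-1}\cup\bigcup_{i\text{ odd},\ i<l}(G_i\setminus G_{i+1}).
\]
\end{construction}

The set $S$ is an inverse-closed union of cells, so it is a witness once $\Aut(G,S)=1$. Fix $\alpha\in\Aut(G,S)$.

\begin{lemma}\label{skel}
The automorphism $\alpha$ normalizes every $G_i$. There are $\varepsilon\in\{1,-1\}$ and $m\in M$ such that $(t^\alpha)^\varepsilon=tm$, each $tg_i$ is mapped to $(tg_i)^\varepsilon$, and $Y$ is invariant under the permutation $\gamma$ of $M$ given by
\[
y^\gamma=my^\alpha\ \text{ if }\varepsilon=1,\qquad y^\gamma=m(y^{\alpha tm})^{-1}\ \text{ if }\varepsilon=-1.
\]
\end{lemma}

\begin{proof}
For a maximal subgroup $H\neq G_1$ of $G$, we deduce from~\eqref{size} that
\[
|S\setminus H|\geqslant|G_1\setminus(G_2\cup H)|\geqslant\tfrac23(|G_1|-|G_2|)>2(k-1+|Y|)=|S\setminus G_1|.
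\]
So $\alpha$ normalizes $G_1$. For $i\geqslant1$, the group $G_{i+1}$ is generated by $G_i\setminus S$ if $i$ is odd, and by $G_i\cap S$ if $i$ is even. Hence $\alpha$ normalizes every $G_i$.

As $X\subseteq tG_1$, we have $X^\alpha=X^\varepsilon$ for some $\varepsilon=\pm1$. The map $g\mapsto(g^\alpha)^\varepsilon$ preserves $X$ and permutes the cosets of $G_i$ for each $i\leqslant k$. For $1\leqslant i<k$, the set $X\cap tG_i$ consists of $tg_i$ and at least two elements of $tG_{i+1}$. By induction on $i$, the map fixes each $tg_i$ and preserves $tM$ and $tY$. It sends $ty$ to $ty^\gamma$.
\end{proof}

The map $\gamma$ induces an affine transformation of $V$. Its linear part $\lambda$ is $\alpha$ if $\varepsilon=1$, and $-\alpha t$ if $\varepsilon=-1$. Affine maps preserve the barycenter of a set of size prime to $p$, and a $Q$-invariant subset of $V$ has sum $0$. Therefore, if $\gamma$ preserves a $Q$-orbit on $V$, then $m\in M_1$. Note also that $\alpha=1$ as soon as $\varepsilon=1$, $m=1$ and $\alpha$ is trivial on $M$.

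Since $M\cap T\leqslant\Cen_T(Q)<T$, we may choose $G_1$ to contain $\Cen_T(Q)$.

\begin{lemma}\label{lambda}
If $\Cen_T(Q)\leqslant G_1$ and $\lambda\in Q$, then $\varepsilon=1$ and $\alpha$ is trivial on $V$.
\end{lemma}

\begin{proof}
Let $\overline T\cong G/\Cen_G(V)$ be the image of $G$ in $\GL(V)$. Then $\alpha$ acts on $V$ as an element of $(\pm Q)\rtimes\overline T$, so the images of $t$ and $t^\alpha$ are conjugate in $\overline T$. Since $\Cen_G(V)=M\Cen_T(V)\leqslant G_1$, it follows that $t^\alpha\in tG_1$, that is, $\varepsilon=1$. Now $\alpha$ is trivial on $G/M$. Hence $\lambda$ commutes with $\overline T$, and $\lambda\in\Cen_Q(T)=1$.
\end{proof}

\subsection{$Q$ does not centralize $M_1$}

\begin{lemma}
If $Q$ does not centralize $M_1$, then $G$ has a witness.
\end{lemma}

\begin{proof}
Let $W$ be a chief factor of $A$ in $M_1$ on which $Q$ acts faithfully. As $\dim W\geqslant3$, Theorem~\ref{grr} shows that $M_1$ has a DRR, and has a GRR if it is nonabelian. Let $R$ be the connection set of a DRR in the abelian case and of a GRR in the nonabelian case. Passing to the complement if necessary, we have $2\leqslant|R|\leqslant(|M_1|-1)/2$.

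Choose $x\in M$ whose image $\overline x\in V$ has a nonzero component in every $V_i$. Then $\overline x^Q$ is a regular orbit spanning $V$. It does not contain $-\overline x$, for otherwise $-1\in\Cen_Q(T)$. Apply Construction~\ref{con} with $\Cen_T(Q)\leqslant G_1$, $G_{k+1}=M_1$ and
\[
Y=\{1\}\cup(x^{-1})^Q\cup(xR)^Q.
\]
Here $|Y|\leqslant|V|(|M_1|+1)/4\leqslant7|M|/27$, so~\eqref{size} holds.

The cosets of $M_1$ meeting $Y$ more than once form the orbit $\overline x^Q$. Hence $m\in M_1$, and then $m=1$ since $Y\cap M_1=\{1\}$. Let $\theta\in\Aut(M)$ be $\alpha$ if $\varepsilon=1$, and $\alpha t$ if $\varepsilon=-1$. Thus $y^\gamma=(y^\theta)^\varepsilon$. As $\gamma$ preserves $(x^{-1})^Q$, for each $u\in Q$ there is $u'\in Q$ with $x^{u\theta}=(x^\varepsilon)^{u'}$. Then $\gamma$ maps $x^uR^u$ onto $x^{u'}R^{u'}$. This says that $u\theta u'^{-1}$ maps $R$ to $R$ if $\varepsilon=1$, and to $xR^{-1}x^{-1}$ if $\varepsilon=-1$.

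Since $\Aut(M_1,R)=1$, the restriction $\rho$ of $u\theta u'^{-1}$ to $M_1$ does not depend on $u$. It is the identity if $\varepsilon=1$. If $\varepsilon=-1$, it is $y\mapsto xy^{-1}x^{-1}$ or $y\mapsto xyx^{-1}$, according as $M_1$ is abelian or not. In all cases $\rho$ acts on $W$ as a scalar. Since $\theta=u^{-1}\rho u'$ on $W$, the element $u_0=u^{-1}u'$ does not depend on $u$. Consequently $\lambda=u_0$, and Lemma~\ref{lambda} gives $\varepsilon=1$ and $u_0=1$. So $\alpha$ fixes $M_1$ and $x^Q$ pointwise, whence $\alpha=1$.
\end{proof}

\subsection{$Q$ centralizes $M_1$}

Now $M=[M,Q]$ also centralizes $M_1$, so $M$ has class at most $2$. The $p$th power map is a $Q$-equivariant homomorphism $M\to M_1$, and is therefore trivial. Hence $y+y'=yy'[y,y']^{-1/2}$ makes $M$ a Lie algebra over $\FF_p$ with the same automorphisms as the group $M$. We identify $V$ with the unique $Q$-invariant complement to $M_1$ in this vector space. It is $T$-invariant, it generates $M$, and $M_1=[V,V]$.

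If $[V_i,V_j]\neq0$, then $V_j$ is dual to $V_i$. For $i\neq j$, duality would then split $V_1,\dots,V_n$ into pairs, whereas $n$ is odd. So $[V_i,V_j]=0$ for $i\neq j$. The following two lemmas complete the proof of Theorem~\ref{thm1}.

\begin{lemma}\label{signs}
If $n>1$ or $M_1=1$, then $G$ has a witness.
\end{lemma}

\begin{proof}
There is a decomposition $V=U_0\oplus\dots\oplus U_{p-1}$ into mutually commuting subspaces that $T$ permutes transitively. For $n>1$, group the $V_i$ into $p$ blocks. For $n=1$, apply the normal basis theorem to $V=F$. Replace $Q$ by the group of automorphisms of $M$ that fix $M_1$ and change the signs of an even number of the $U_i$. It satisfies~\eqref{adm}, as $M\cap T\leqslant M_1$.

Let $G_1$ be the kernel of $G$ on the subspaces $U_i+M_1$, and choose $t\in T$ with $U_i^t=U_{i+1}$. Let $v_1,\dots,v_d$ be a basis of $U_0$. Below $M$ take the chain consisting of $U_0+U_1+M_1$, the subspaces $\langle v_1,\dots,v_j\rangle+M_1$ for $d\geqslant j\geqslant0$, and $1$. Put $x_j=\sum_{i=0}^{p-1}v_j^{t^i}$, and let $Y$ be the union of the orbits $x_j^Q$, together with $0$ if $p$ divides $d$. Then $|Y|$ is prime to $p$, and $|Y|\leqslant1+2^{p-1}d<2p^{pd}/9$ gives~\eqref{size}.

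Since $\alpha$ normalizes $U_0+M_1$, it maps $U_i+M_1$ to $U_{\varepsilon i}+M_1$. It also normalizes $U_0+U_1+M_1$, so $\varepsilon=1$. Now $\gamma$ is an affine map of the vector space $M$, and $Y$ has barycenter $0$. Hence $t^\alpha=t$ and $Y^\alpha=Y$. The chain in $U_0$ forces $x_j^\alpha\in x_j^Q$. Thus, modulo $M_1$, the automorphism $\alpha$ multiplies the vectors $v_j^{t^i}$ with $0\leqslant i<p$ by signs whose product is $1$. These signs are equal because $\alpha$ commutes with $t$, so they are all $1$. Therefore $\alpha$ is trivial on $M/M_1$ and fixes $Y$ pointwise. As $Y$ generates $M$, we get $\alpha=1$.
\end{proof}

\begin{lemma}
If $n=1$ and $M_1\neq1$, then $G$ has a witness.
\end{lemma}

\begin{proof}
Here $V=F=\FF_{p^e}$ with $e\geqslant3$, and $Q=\langle\zeta\rangle\leqslant F^\times$ has odd prime order $q$. Since $[V,V]\neq0$, the module $V$ is self-dual. So $e$ is even and $q$ divides $(p^{e/2}+1)/2$. Let $\omega$ generate $F^\times$, and let $\Lambda$ be the subgroup of $\GL_e(p)$ preserving each of the orbits $O_1=Q$, $O_2=(1-\zeta)Q$ and $O_3=\omega Q$.

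We claim that $\Lambda=Q$. The group $\Lambda$ is faithful on $O_1$. No element of $\Lambda$ swaps $1$ and $\zeta$, because $\zeta-1\notin O_2$. By Burnside's theorem on groups of prime degree, $\Lambda$ normalizes $Q$. It therefore consists of maps $y\mapsto uy^\sigma$ with $u\in Q$ and $\sigma\in\Aut(F)$. If $\Lambda\neq Q$, then $\Lambda$ contains $y\mapsto y^{p^j}$ for a proper divisor $j$ of $e$, and so $\omega^{p^j-1}\in Q$. This element has order at least $p^{e/2}+1>q$, a contradiction.

Choose $C_i\subseteq M_1$ with $|C_i|=i$ and $C_1=\{0\}$. Let $Y$ be the union of the sets $O_i+C_i$, omitting any $i$ for which $O_i$ repeats an earlier orbit. Take $\Cen_T(Q)\leqslant G_1$ and $G_{k+1}=M_1$. Then $|Y|\leqslant6q$, and~\eqref{size} holds. Counting the elements of $Y$ in the cosets of $M_1$, we see that $\gamma$ preserves each $O_i$ modulo $M_1$. Hence $m\in M_1$ and $\lambda\in Q$. By Lemma~\ref{lambda}, $\varepsilon=1$ and $\alpha$ is trivial on $M/M_1$. Thus $m+y^\alpha=y$ for all $y\in O_1$. Summing over $O_1$ gives $m=0$. As $O_1$ generates $M$, we get $\alpha=1$.
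\end{proof}

\section{Groups with trivial center}

\subsection{Simple groups}

\begin{lemma}\label{simple}
Every nonabelian simple group $G$ has a witness.
\end{lemma}

\begin{proof}
For $G\neq\A_5$ we find $H<G$ with $|H|>18$ and $\Cen_{\Aut(G)}(H)=1$. Such a subgroup has a GRR. Its connection set generates $H$ and is $(H,H)$-wreathed in $G$, so it is a witness.

For $G=\A_n$ with $n\geqslant6$, take $H=\A_{n-1}$. For $\mathrm{J}_2$ and $\mathrm{McL}$ take $\PSU_3(3)$ and $\mathrm{M}_{22}$, respectively. By~\cite{Atlas}, each other sporadic group, and the Tits group, has a Sylow subgroup $L$ of prime order $\ell\geqslant11$ that is self-centralizing in $\Aut(G)$. One may take
\[
\begin{array}{ll}
11\colon\ \mathrm{M}_{11},\mathrm{M}_{12},\mathrm{M}_{22},\mathrm{HS};&13\colon\ \mathrm{Suz},\mathrm{Fi}_{22},{}^2\mathrm{F}_4(2)';\\
17\colon\ \mathrm{He};\quad19\colon\ \mathrm{J}_1,\mathrm{J}_3,\mathrm{HN};&23\colon\ \mathrm{M}_{23},\mathrm{M}_{24},\mathrm{Co}_1,\mathrm{Co}_2,\mathrm{Co}_3,\mathrm{Fi}_{23};\\
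29\colon\ \mathrm{Ru},\mathrm{Fi}_{24}';\quad31\colon\ \mathrm{O'N},\mathrm{Th};&43\colon\ \mathrm{J}_4;\quad47\colon\ \mathrm{B};\quad67\colon\ \mathrm{Ly};\quad71\colon\ \mathrm{M}.
\end{array}
\]
Then $H=\Nor_G(L)$ works, since $H>L$ by Burnside's transfer theorem.

Let $G$ be any other group of Lie type, over $\FF_q$ and of Lie rank $\ell$. Let $B$ be a Borel subgroup with unipotent radical $U$. We use two standard facts~\cite[Sections~2.6 and~3.3]{GLS1998}. First, $\Cen_{\Aut(G)}(U)=\Z(U)$. Second, $\Z(U)$ has order $q$ and lies in a root subgroup, except that it is a product of two root subgroups for types $B$, $C$, $F_4$ in characteristic $2$ and $G_2$ in characteristic $3$. A Cartan subgroup fixes no nontrivial element of $\Z(U)$ if $q\geqslant4$, or if $G$ is $\PSU_3(3)$ or $\mathrm{G}_2(3)$. Thus $\Z(B)$ is always elementary abelian of rank less than $\ell$.

Let $P_1,\dots,P_\ell$ be the maximal parabolic subgroups containing $B$; each has order greater than $18$. Suppose that each $P_i$ is centralized by a nontrivial automorphism $z_i$. Then $z_i\in\Z(B)$, so some $z_i$ lies in the group generated by the others. It centralizes $P_i$ and $\bigcap_{j\neq i}P_j$, which generate $G$. This contradiction shows that some $P_i$ serves as $H$.

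Finally let $G=\A_5$, $H=\A_4$ and $K=\OO_2(H)$. The set $G\setminus H$ is the union of the three inverse-closed double cosets $K(123)^i(12)(45)K$ of size $16$, and $\Sy_4$ permutes these transitively. Let $D$ be the one fixed by the centralizer of $(12)(34)$, and put $S=D\cup\{(234),(243),(13)(24)\}$. Each right coset of $H$ other than $H$ meets $D$ in one coset of $K$. Hence $|Sg\cap S|$ is at least $16$ for $g\in K$, at most $3$ for $g\in H\setminus K$, and at most $12+1+1$ for $g\notin H$. So $\Aut(G,S)$ normalizes $K$ and lies in $\Sy_4$. It centralizes $(12)(34)$ and $(13)(24)$ and fixes the point $1$, so it is trivial.
\end{proof}

\subsection{The general case}

Throughout this subsection, $G$ is a group of generic order with $\Z(G)=1$ and with no witness. By Lemma~\ref{sub}(b), $H$ is exceptional in every rigid pair $(K,H)$. Exceptional groups are solvable, so Lemmas~\ref{rigid}(a) and~\ref{simple} show that all minimal normal subgroups of $G$ are abelian.

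\begin{lemma}\label{nonnormal}
If $(K,H)$ is rigid and $K$ is abelian, then $H$ is nonnilpotent, exceptional and nonnormal.
\end{lemma}

\begin{proof}
Rigidity gives $\Cen_K(H)=1$, so $H$ is not nilpotent. Suppose $H\trianglelefteq G$. Then $H$ has no characteristic involution, so $H\in\mathcal{E}$ and $G\leqslant\Aut(H)$. Thus $|G|\in\{20,24,36,54\}$, and so $|G|=36$. This means that $G=\FF_3^2\rtimes X$ with $-1\in X\leqslant\GL_2(3)$ and $|X|=4$, and $\Aut(G)=\FF_3^2\rtimes\Nor_{\GL_2(3)}(X)$. Reflections generate $\GL_2(3)$, so some reflection $\rho$ does not normalize $X$. Let $e_1,e_2$ be a basis swapped by $\rho$. Let $S$ consist of the translations by $\pm(e_1-e_2)$ and the maps $v\mapsto2a-v$ with $a\in\{0,e_1,e_2\}$. Its stabilizer in $\AGL_2(3)$ is $\langle\rho\rangle$, and $S\subseteq H$. So $S$ is a witness, a contradiction.
\end{proof}

\begin{lemma}\label{module}
If $V$ is a minimal normal subgroup of $G$, then $G/\Cen_G(V)$ has prime order.
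\end{lemma}

\begin{proof}
Let $V$ be a $p$-group, $N=\Cen_G(V)$ and $X=G/N$. If $H\geqslant N$ is nonnilpotent and exceptional, then $V\leqslant\Fit(H)\leqslant N$. So $|H/N|\leqslant3$, and either $H$ acts on $V$ by $\pm1$ or $|V|=4$. If $X$ has a proper nontrivial normal subgroup $L/N$, take a maximal subgroup $H\geqslant L$. By Lemmas~\ref{rigid}(c) and~\ref{nonnormal}, $H$ is nonnormal and $|H/N|\leqslant3$. The latter forces $H=L$, a contradiction. Hence $X$ is simple.

Suppose that $X$ is nonabelian. Then $-1\notin X\setminus\{1\}$ and $\dim V\geqslant3$. So every subgroup $H\geqslant N$ in which some $p'$-element acts nontrivially on $V$, or which satisfies $\Cen_V(H)=1$, has a GRR. In particular,
\begin{equation}\label{norigid}
\text{no pair $(V,H)$ with $H\geqslant N$ is rigid.}
\end{equation}

Choose $R\leqslant X$ of prime order $r$ as follows. If $p$ is odd, let $r=2$. If $p=2$, let $r=3$, unless $X$ is a Suzuki group, in which case let $r=5$. Let $K$ be an irreducible $R$-submodule of $[V,R]$, so that $|K|$ is $p$, $4$ or $16$, respectively. Then $H=\Nor_G(K)$ is a proper subgroup with a GRR. From each pair of cosets $\{Nx,Nx^{-1}\}$ outside $H$ choose one element $x$. Let $S$ be the union of the corresponding sets $KxK\cup Kx^{-1}K$ and the connection set of a GRR of $H$.

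As $S$ is not a witness, there is $1\neq\alpha\in\Aut(G,S)$, and $\alpha$ is trivial on $H$ by Lemma~\ref{recog}. Thus $\delta(x)=x^{-1}x^\alpha$ lies in $\Z(N)$ and depends only on $Nx$. If $x\in X$ is not an involution, then $\delta(x)\in K^xK$. Such elements generate $X$, so $\delta$ is a nonzero derivation $X\to V$, and $\alpha$ has order $p$. If $p$ is odd, $\alpha$ cannot swap two double cosets, so $\delta(x)\in K^xK$ for involutions too.

Write $V$ additively, and consider the affine action $v*x=v^x+\delta(x)$ of $X$. The condition $\delta(x)\in K^x+K$ says that $K*x$ meets $K$. No point of $K$ is fixed by $X$, since $R$ fixes only $0$ in $K$ and $\delta\neq0$.

If $p$ is odd, the lines $K*x$ meet pairwise. They are not coplanar, as their directions span $V$. So they have a unique common point, which is a fixed point of $X$ in $K$, a contradiction.

Let $p=2$. If $K*x$ misses $K$, then $Rx$ consists of involutions, so $x$ inverts $R$. At most $|X|/10$ elements do so, because $|X:\Nor_X(R)|\geqslant5$. Averaging $|K\cap K*x|$ over $X$ gives
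\begin{equation}\label{avg}
\sum_O|K\cap O|^2/|O|\geqslant9/10,
\end{equation}
where $O$ runs over the affine orbits. For each nontrivial orbit $O$, taking sums defines a surjection from the module of even subsets of $O$ onto $V$.

Suppose that $X$ is a Suzuki group. Its proper subgroups have index at least $455$, except for the Borel subgroups of $\Sz(8)$. By~\eqref{avg}, $X=\Sz(8)$ and $K$ meets an orbit $O$ of length $65$. Then $V$ is the Steinberg module and $O$ is affinely independent, so $|K\cap O|\leqslant5$. A Borel subgroup fixes only two points, namely one point of $O$ and the sum of $O$. So no other orbit has length $65$, and the sum in~\eqref{avg} is at most $25/65+225/455<9/10$, a contradiction.

Thus $|K|=4$, and by~\eqref{avg} there is a nontrivial orbit of length at most $17$. Assume first that $X$ is none of $\A_5$, $\A_6$, $\A_7$, $\A_8$ and $\PSL_2(7)$. By~\cite[Appendix~B]{DM1996}, $X$ is then $\A_n$ with $9\leqslant n\leqslant17$, $\PSL_2(q)$ with $q\in\{8,11,13,16\}$, $\PSL_3(3)$, $\mathrm{M}_{11}$ or $\mathrm{M}_{12}$. Each nontrivial transitive action of degree at most $17$ has degree at least $9$ and is $2$-transitive. Its heart over $\FF_2$, that is, the module of even subsets modulo the whole set when that is even, is irreducible. This is well known for $\A_n$, the heart is the Steinberg module for even $q$, and in the other cases an element of order $11$ or $13$ acts irreducibly.

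Let $O$ be the orbit containing the $R$-orbit $\Delta=K\setminus\{0\}$, and $n=|O|$. Then~\eqref{avg} gives $9\leqslant n\leqslant17$, so no nonempty proper even subset of $O$ has sum $0$. In particular $0\notin O$. Moreover, if $x$ fixes $0$, then $\Delta$ and $\Delta*x$ both have sum $0$, and hence coincide. Therefore $K*x$ meets $K$ only when $j=|\Delta\cap\Delta*x|$ is positive, and then $j-j(j-1)/3\geqslant1$. By $2$-transitivity, the proportion of such $x$ is at most
\[
\frac9n-\frac{12}{n(n-1)}\leqslant\frac56<\frac9{10},
\]
a contradiction.

For the five remaining groups, $V$ is a nontrivial composition factor of a permutation module of degree at most $17$. Up to automorphisms of $X$, the possibilities are the following~\cite{JLPW1995}. For each we give a subgroup $Y<X$.
\begin{itemize}
\item The natural module of $\SL_2(4)$, $\SL_3(2)$ or $\SL_4(2)$, or the restriction of the last to $\A_7$. Let $Y$ be the stabilizer of a hyperplane.
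\item The heart of the natural permutation module of $\A_n$ for $n=5,6,7,8$. Let $Y$ be $\ZZ_5$, $(\Sy_2\wr\Sy_3)\cap\A_6$, $\PSL_3(2)$ or $\AGL_3(2)$, respectively.
\end{itemize}
In each case $\Cen_V(Y)=0$. Also $Y$ has odd index, except for the heart of $\A_5$, which is projective. So every derivation $X\to V$ vanishing on $Y$ is inner, and hence zero. A maximal subgroup containing the preimage of $Y$ now contradicts~\eqref{norigid}.
\end{proof}

\begin{lemma}\label{d30}
$G\cong\D_{30}$.
\end{lemma}

\begin{proof}
Let $V$ be a minimal normal $p$-subgroup, $N=\Cen_G(V)$ and $r=|G:N|$. We first show that some pair $(V,H)$ is rigid. Suppose not, and let $P$ be a Sylow $p$-subgroup. By Lemma~\ref{rigid}(d), $N$ is the only maximal subgroup containing $P$. The Frattini argument gives $G=P\rtimes R$ with $R$ a cyclic $r$-group. For an irreducible quotient $P/P_1$ of the $R$-module $P/\Phi(P)$, either $V\nleqslant P_1$ or Lemma~\ref{rigid}(d) applies to $P_1R$. In both cases $P/P_1\cong V$. So $R\cap N$ centralizes $P$ and is central in $G$. Then $|G|=|P|r$, which is not generic.

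Fix a rigid pair $(V,H)$. By Lemma~\ref{nonnormal}, either $H\cong\A_4$, $|V|=4$ and $r=3$, or $|V|=p$ is odd and $r=2$. We claim that $N$ is abelian and $G=N\rtimes\ZZ_r$.

Suppose that $r=2$ and $G/V$ is exceptional. This quotient is not nilpotent, as $H$ is not normal. It is not generalized dicyclic, since its characteristic involution would lift to a central involution. So $G/V=\Dih(B)$ with $|B|\in\{3,5,9\}$. As the order is generic, $p\nmid|B|$ and $G=\Dih(V\times B)$.

Suppose instead that $r=3$ or $G/V$ has a GRR. In the latter case, for $r=2$, Lemma~\ref{quot}(b) shows that $G$ splits over $V$ and $H/V$ is cyclic of order $2$ or $4$. For $r=3$ we have $|H/V|=3$. By Lemma~\ref{burn}, $G/V=W\rtimes(H/V)$, and $|W|$ is odd when $r=3$ because the order is generic. In both cases $G=(V\times W)\rtimes(H/V)$, with $W$ minimal normal in $G$. If $|H/V|=4$, then the involution of a complement is central by Lemma~\ref{module}. So $|H/V|=r$, proving the claim.

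Now $G$ is a Frobenius group and $|N|$ is not a prime power. Every maximal subgroup $H'\neq N$ contains a minimal normal subgroup of order prime to its index. By Lemmas~\ref{rigid}(d) and~\ref{nonnormal}, $H'\in\mathcal{E}$. For $r=3$ this fails with $H'=W\rtimes\ZZ_3$. Hence $G=\Dih(N)$, and $|N|/\ell\in\{3,5,9\}$ for every prime $\ell$ dividing $|N|$. Thus $|N|=15$.
\end{proof}

\section{Groups with nontrivial center}

Throughout this section, $G$ is a group of generic order with $\Z(G)\neq1$ and with no witness, and $G$ is neither abelian nor generalized dicyclic. A nonnormal maximal subgroup $H$ contains $\Z(G)$, so $(K,H)$ is rigid for every central subgroup $K$ of prime order. By Lemma~\ref{sub}(a),
\begin{equation}\label{star}
\parbox{0.8\textwidth}{every nonnormal maximal subgroup of $G$ is exceptional, and is therefore nilpotent or generalized dicyclic.}
\end{equation}

\subsection{Technical lemmas}

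\begin{lemma}
$G$ is solvable.
\end{lemma}

\begin{proof}
Otherwise let $L\neq1$ be the last term of the derived series, $P$ be a nonnormal Sylow subgroup of $L$, and $H\geqslant\Nor_G(P)$ be maximal. Since $G=LH$, the subgroup $H$ is not normal. By Burnside's transfer theorem $\Nor_L(P)$ is nonabelian, and it lies in $H\cap G^2$. For $K$ central of prime order, $G/K$ has a GRR, so Lemma~\ref{quot} gives a witness.
\end{proof}

\begin{lemma}
$G$ is not nilpotent.
\end{lemma}

\begin{proof}
Otherwise $G=P\times Q$, where $P$ is a nonabelian Sylow $p$-subgroup and $|Q|$ is composite. Let $K\leqslant\Z(P)$ have order $p$, let $Q_0$ be maximal in $Q$, and put $H=P\times Q_0$. Take $u\in Q\setminus Q_0$ and $1\neq w\in Q_0$. We can choose $Q_0$ such that $H$ has a GRR, unless $P=\Q_8$ and $|Q|=9$.

Suppose that $H$ has a GRR. If $a^2\notin K$ for some $a\in P$, add $K(au)^{\pm1}$ to its connection set. By Lemma~\ref{recog}, an automorphism $\alpha$ preserving the result is trivial on $H$. It then fixes $u$, so $\alpha=1$. If there is no such $a$, then $p=2$. Take $a\in P\setminus K$ and add $Ku^{\pm1}\cup K(auw)^{\pm1}$ instead. A nontrivial $\alpha$ would fix $w$ and invert both $u$ and $uw$. Then $u$ would invert $w$, which is impossible as $|Q|$ is odd.

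For $P=\Q_8$, with its usual elements $i,j,k$, and $|Q|=9$, take
\[
S=\{iw,jw,kw\}^{\pm1}\cup K\{iu,ju,juw\}^{\pm1}.
\]
Any $\alpha\in\Aut(G,S)$ preserves both parts, since the first consists of the $s\in S$ with $Ks\nsubseteq S$. The second part shows that $\alpha$ normalizes $\langle i\rangle$, $\langle j\rangle$ and $\langle k\rangle$, and fixes or inverts each of $u$ and $uw$. The first part shows that $\alpha$ raises $i,j,k,w$ to a common power $\pm1$. As $ij=k$, this power is $1$, and $\alpha=1$ as before. All these sets are $(K,H)$-wreathed, so $G$ has a witness.
\end{proof}

\subsection{Odd $|\Z(G)|$}

\begin{lemma}\label{odd}
If $|\Z(G)|$ is odd, then $G$ is $\ZZ_3\times\A_4$ or a group in Theorem~\ref{thm2}(b).
\end{lemma}

\begin{proof}
Let $K=\langle c\rangle$ be central of prime order $p$, and $H$ be a nonnormal maximal subgroup. Suppose that $G/K$ has a GRR. By Lemmas~\ref{quot}(b) and~\ref{burn}, $G=K\times G_0$ and $G_0=W\rtimes H_0$, where $H_0$ is $\ZZ_3$ or an abelian $2$-group. As $|\Z(G)|$ is odd and $H$ is not normal, $H_0$ is faithful on $W$. So it is cyclic, say $H_0=\langle y\rangle$. If $|y|>2$, then $(W,G_0)$ is rigid because $Wc\cap\Z(G)=\{c\}$, and Lemma~\ref{sub}(c) applies with $x=yc$. If $|y|=2$, then $G_0$ is dihedral with $|W|\geqslant7$, and Lemma~\ref{quot}(b) applies to the rigid pair $(K,K\times W)$. Both cases give a witness.

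Hence $G/K$ is exceptional and nonnilpotent. It is not generalized dicyclic, since $G$ has no central involution. It is not $\Dih(\ZZ_3^2)$, since the preimage of a subgroup $\D_6$ would violate~\eqref{star}. If it is $\D_6$ or $\D_{10}$, then $G$ is as in Theorem~\ref{thm2}(b), because the order is generic.

If $G/K=\A_4$, then $G=\ZZ_2^2\rtimes H$ with $H$ abelian of order $3p$. Either $G\cong\ZZ_3\times\A_4$, or $H=\langle y\rangle$ with $Ky=(123)$, say. In the latter case, let $S$ consist of $y^{\pm1}$ and the preimage of $\{(12)(34),(134),(143)\}$. This set is $(K,H)$-wreathed. Any $\alpha\in\Aut(G,S)$ normalizes $K=\Z(G)$ and preserves $\{y^{\pm1}\}$. It acts on $G/K$ as an element of $\Sy_4$ fixing $2$ and $4$ and centralizing $(12)(34)$, hence trivially. So $\alpha$ fixes $y$ and $\OO_2(G)$ pointwise, and $S$ is a witness.
\end{proof}

\subsection{Even $|\Z(G)|$}

Throughout this subsection, suppose that $K$ is a central subgroup of order $2$. Let $T$ be a Sylow $2$-subgroup and $O$ a Hall $2'$-subgroup of $G$.

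\begin{lemma}\label{structure}
We have $G=O\rtimes T$ and $\Cen_O(T)=1$. If $1<O_1<O$ and $O_1$ is $T$-invariant, then $O_1T$ is generalized dicyclic.
\end{lemma}

\begin{proof}
Suppose that a nonnormal maximal subgroup $H$ is nilpotent but not a $2$-group. Then it has a nontrivial central element of odd order, so $G/K$ is exceptional by Lemma~\ref{quot}(a). As $|G|\neq24$, the subgroup $\Fit(G/K)$ has index $2$. Then $H/K$ has an element inverting all its elements of odd order, a contradiction. So every nonnormal maximal subgroup is a $2$-group or is generalized dicyclic.

Suppose that $O$ is not normal, and take a maximal subgroup $H\geqslant\Nor_G(O)$, with core $L$. Then $H$ is nonnormal and generalized dicyclic. Also $G/L=W\rtimes M$, where $M=H/L$ acts faithfully and irreducibly on the $2$-group $W$. Since $\OO_2(M)=1\neq M$, we have $L\leqslant\Fit(H)$ and $M=\Dih(B)$ with $|B|>1$ odd. Choose $M_0<M$ of odd prime index, and let $H_1$ be the preimage of $WM_0$. This is a nonnormal maximal subgroup. It is not a $2$-group, as the order is generic, so it is generalized dicyclic.

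Let $J\neq1$ be the normal Hall $2'$-subgroup of $H_1$. It centralizes $W$, so $J\leqslant L$ and $J\trianglelefteq G$. Both $H$ and $H_1$ act on $J$ by $\pm1$, and hence so does $G$. The kernel contains $LG'$, and therefore contains the preimage of $W$. So this preimage lies in $\Cen_{H_1}(J)=\Fit(H_1)$. Then $M_0$ acts on $W$ by $\pm1$, that is, trivially, a contradiction. Thus $G=O\rtimes T$.If $T$ were normal, then $O$ would be nonnilpotent, and $G$ would have a nonnormal maximal subgroup $O_1\times T$ with $O_1\neq1$. This is impossible. So $\Nor_G(T)$ lies in a nonnormal maximal subgroup, which forces $\Cen_O(T)=1$. Hence $T$ is self-normalizing, and all maximal subgroups containing it are nonnormal. The last statement follows.
\end{proof}

\begin{lemma}\label{even}
The case where $|\Z(G)|$ is even does not occur.
\end{lemma}

\begin{proof}
Let $V\leqslant O$ be a minimal normal subgroup of $G$, and $N=\Cen_G(V)$.

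First assume $V=O$. Then $V$ is noncyclic as the order is generic, so $G/N$ is not elementary abelian and $G/K$ has a GRR. Choose a subgroup $H>N$ of index $2$ and $x\in T\setminus H$ with $x^2\notin N$. By Lemmas~\ref{rigid}(c) and~\ref{sub}(c), $H$ is exceptional. It is nonnilpotent and contains $K$, so it is generalized dicyclic with $\Fit(H)=N$. Hence $G/N\cong\ZZ_4$ and $|x|=8$. By~\eqref{star} the maximal subgroup $T$ is exceptional. It is not a nonabelian generalized dicyclic group, because $x$ has order $8$ and has order at least $4$ modulo $T'$. So $T$ is abelian or $\mathrm{M}_{16}$, and $x^2\in\Z(T)$. Lemma~\ref{quot}(a), applied to $(K,T)$, now gives a witness.

Next assume $V<O$. By Lemma~\ref{structure}, $T$ acts on $V$ by $\pm1$. So $O=[O,T]$ centralizes $V$, and $|V|=p$ is prime. Let $T_0=\Cen_T(V)$. If $T_0$ centralizes $O$, then $T/T_0$ acts without fixed points and inverts $O$. This makes $G$ generalized dicyclic, contrary to our assumption.

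Suppose that $T_0$ centralizes every proper $T$-invariant subgroup of $O$. These subgroups then lie in $\Cen_O(T_0)<O$. By coprime action, $O$ is a $p$-group, $V\leqslant\Phi(O)$, and $T$ is irreducible on $O/\Phi(O)$. Since $T_0$ centralizes $V$ but not $O$, the group $O$ is noncyclic. Hence $G/V$ has a GRR, and $(V,\Phi(O)T)$ is rigid by Lemma~\ref{rigid}(d). As $V$ has no complement, Lemma~\ref{quot}(b) gives a witness.

In the remaining case there is a $T$-invariant subgroup $W=\langle w\rangle<O$ of prime order with $T_1=\Cen_T(W)\neq T_0$. As $T$ does not act on $V\times W$ by $\pm1$, we have $O=V\times W$. Take $i\in T_0\setminus T_1$ and $j\in T_1\setminus T_0$. Since $VT$ and $WT$ are generalized dicyclic, $i$ and $j$ have order $4$ and $j$ inverts $i$. So $H=VT$ has order at least $24$. Add $V\{wi,wj\}^{\pm1}$ to the connection set of the graph on $H$ given by Theorem~\ref{grr}(c). The resulting set $S$ is $(V,H)$-wreathed.

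By Lemma~\ref{recog}, each $\alpha\in\Aut(G,S)$ acts on $H$ as $1$ or $\iota$. It therefore fixes $i$, normalizes $W=\Cen_O(j)$, and preserves $S\cap Oi=Vwi$. So $w^\alpha=w$. If $j^\alpha=j^{-1}$, then $wj^{-1}\in S\cap Oj^{-1}=Vw^{-1}j^{-1}$, which is false. Thus $\alpha=1$, and $S$ is a witness.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

By Lemmas~\ref{d30}, \ref{odd} and~\ref{even}, every GRR-detecting group of generic order is on the list. Conversely, for the groups in~(a), either inversion or $\iota$ is a nontrivial automorphism preserving every inverse-closed set. The groups in~(b) and $\D_{30}$ are covered by Theorem~\ref{known}(c). It remains to treat $G=\ZZ_3\times\A_4$. Let $K=\Z(G)$ and $V=\OO_2(G)$, and note that every proper subgroup containing $K$ is abelian.

\begin{lemma}\label{a4a}
Let $S=S^{-1}$ be $(L,H)$-wreathed in $G$, where $L=V$ or $K\leqslant H$. Then $\Aut(G,S)\neq1$.
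\end{lemma}

\begin{proof}
If $H$ is abelian and $L\neq K$, conjugation by a noncentral element of $L$ preserves $S$.

Let $L=V$ and $H\cong\A_4$. The set of involutions in $S$ is invariant under a subgroup $\D_8$ of $\Aut(H)=\Sy_4$. This subgroup has no regular orbit on the subsets of the four subgroups of order $3$. So a nontrivial automorphism of $H$ preserves $S\cap H$. Extend it to $G=K\times H$ so that it acts as $\pm1$ on $G/V$.

Let $L=K$. If $H\leqslant K\times V$, use $x\mapsto x\varphi(x)$, where $\varphi\colon G\to K$ is a homomorphism with kernel $K\times V$. Otherwise $H\cong\ZZ_3^2$. The automorphisms trivial on $V$ and $G/K$ then include a group $\Sy_3$ acting naturally on the three subgroups of order $3$ in $H$ other than $K$. Every subset of three points has a nontrivial stabilizer in $\Sy_3$.
\end{proof}

\begin{lemma}
The group $G=\ZZ_3\times\A_4$ is GRR-detecting.
\end{lemma}

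\begin{proof}
Suppose that $S$ is a witness. Choose $A\leqslant\Aut(\Cay(G,S))$ with $G$ maximal in $A$. Let $B$ be the stabilizer in $A$ of the vertex $1$, and $N$ be the core of $G$ in $A$. Then $B$ is core-free and $S$ is a union of $B$-orbits. Also $A/N$ is primitive with point stabilizer $G/N\neq1$.

First assume $V\leqslant N$. Then $G/N$ is abelian, so $A/N$ is a Frobenius group with complement $\ZZ_3$ and elementary abelian kernel of order $|B|$. Here $N$ is $K\times V$ or $\A_4$. As $\mathrm{Out}(N)$ has a normal Sylow $3$-subgroup, the Frobenius kernel induces no outer automorphism of $N$. If $|B|$ were odd, $B$ would therefore be a normal Sylow subgroup. Hence $|B|=4$, and $E=V\times B$ is an elementary abelian normal subgroup.

Write $E=V\oplus V'$ with $V'$ normal in $A$. Then $B=\{u+\lambda(u)\mid u\in V'\}$ for a nonzero linear map $\lambda\colon V'\to V$. The $B$-orbit of $g\in G$ is $gJ_g$, where
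\[
J_g=V\cap B^gB=\{\lambda(u^g)+\lambda(u)^g\mid u\in V'\}.
\]
If $\lambda$ has image $\langle v\rangle$ of order $2$, choosing $u$ with $\lambda(u)=\lambda(u^g)=v$ gives $v+v^g\in J_g$. So conjugation by $v$ preserves $S$, a contradiction. If $\lambda$ is bijective, then $u\mapsto\lambda(u^g)+\lambda(u)^g$ is $\lambda$ followed by multiplication by an element of $\FF_4$. So each $J_g$ is $0$ or $V$, and $S$ is $(V,\Nor_G(B))$-wreathed, contrary to Lemma~\ref{a4a}.

Now assume $N\leqslant K$. Then $\Nor_A(V)=G$, so $V$ is a Sylow $2$-subgroup of $A$ and $|B|$ is odd. Let $O=\OO_{2'}(A)$. Since $A$ has no normal $2$-complement, the theorem of Gorenstein and Walter~\cite{GW1965} gives $\PSL_2(q)\leqslant A/O\leqslant\mathrm{P\Gamma L}_2(q)$ with $q\equiv\pm3\pmod8$.

Suppose $q>3$. Then $O=N$, and $\PSL_2(q)$ has a subgroup of odd order whose index divides $36$. Such an index is a multiple of $q+1$ or $q(q-1)$, so $q\in\{5,11\}$. As $\A_4$ is not maximal in $\PSL_2(11)$, we get $A=K\times\A_5$ and $B=\ZZ_5$. The vertex set is then the product of $K$ with the vertex set of an icosahedron. The antipodal map preserves all orbitals of $A$ and centralizes $G$, but does not lie in $G$. This contradicts $\Aut(G,S)=1$.

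So $q=3$ and $A$ is solvable. The socle of $A/N$ is a $3$-group, for otherwise $B$ would be normal. Hence $N=K$, and $O/K$ is the faithful irreducible $\FF_3\A_4$-module of dimension $3$. As $V$ has three distinct nontrivial characters on $O/K$, we have $O=K\times Q$ with $Q=[O,V]\cong\ZZ_3^3$. Put $U=B\cap Q$. The $Q$-orbits are the right cosets of a subgroup $L$ of $G$ of order $|Q:U|\in\{3,9\}$.

If $|L|=3$, put $H=\Nor_G(U)$. This is a proper subgroup containing $K$ and $L$, and $U$ is transitive on $Lx$ for each $x\notin H$. So $S$ is $(L,H)$-wreathed, contrary to Lemma~\ref{a4a}.

If $|L|=9$, then $B_0=B\cap O$ has order $9$ and is normalized by $L$. Its projection $Q_0$ to $Q$ is an $L$-invariant plane. Let $1\neq v\in V$. By irreducibility $Q_0^v\neq Q_0$. Since $[Q,v]$ is also a plane, $v$ inverts the line $Q_0\cap Q_0^v$. It therefore inverts $B_0\cap B_0^v$, which consequently lies in $U$. As $U$ is not normalized by $G=\langle L,v\rangle$, we conclude that $B_0\cap B_0^v=1$. So $B_0$ is transitive on $Lv$. Moreover, $B$ permutes the three cosets $Lv$ transitively, since $A/O\cong\A_4$. Thus $S$ is $(L,L)$-wreathed, again contrary to Lemma~\ref{a4a}.
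\end{proof}

\end{document}
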